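\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A direct derivation of the matrix dPII systems]{Matrix biorthogonal polynomials in the unit circle:\\ a direct derivation of\\ the matrix discrete Painlevé II systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Matrix Szegő polynomials, Verblunsky matrices, Pearson equations, structure relations, matrix discrete Painlevé II systems}
\subjclass[2020]{42C05, 33C47, 39A36}

\begin{abstract}
Cassatella-Contra and Mañas used a Riemann--Hilbert problem to obtain two matrix discrete Painlevé II systems, one Fuchsian and one non-Fuchsian, for the Verblunsky matrices of a weight that satisfies a Pearson equation. A short elementary proof of both systems is given. Orthogonality is read as a gap in a Fourier series, and one integration by parts shows that a suitable first order operator lengthens the gap. This yields a pair of two-term identities between polynomials, and each Painlevé equation is a single coefficient of one of them. The same argument shows that the non-Fuchsian system can always be put in local form, with no commutativity hypothesis.
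\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main result of Cassatella-Contra and Mañas \cite{CM}: if the right logarithmic derivative $W=w'w^{-1}$ of a quasi-definite matrix of weights $w$ on the unit circle is
\[
W_{-1}z^{-1}+W_0+W_1z\qquad\text{or}\qquad W_{-2}z^{-2}+W_{-1}z^{-1}+W_0,
\]
then its Verblunsky matrices solve a matrix discrete Painlevé II system. The tools are linear algebra and integration by parts.

We write $\T$ for the unit circle and $\dd m(\zeta)=\dd\zeta/(2\pi\mathrm i\zeta)$ for its normalized Lebesgue measure. The monic polynomials orthogonal with respect to a positive weight on $\T$ are determined, through the Szegő recursion, by their values at the origin, the Verblunsky coefficients \cite{Szego,Simon}. The matrix biorthogonal version of this recursion can be found in \cite{Cafasso,AM}.

The idea of turning a differential equation for a weight into a nonlinear equation for its recursion coefficients, by integrating by parts, was exploited by Freud \cite{Freud}. Magnus \cite{Magnus1} recognized discrete Painlevé I among Freud's equations. On the circle, Periwal and Shevitz \cite{PS} obtained discrete Painlevé II for the weight $\exp(k\cos\theta)$. A Riemann--Hilbert proof is given in \cite{Baik}, and a proof in the manner of Freud in \cite[\S3.1]{VA}. Coupled recurrences for scalar biorthogonal polynomials are studied in \cite{AvM,FW}.

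Structure relations, which expand the derivative of an orthogonal polynomial on $\T$ in a few neighbouring polynomials and their reciprocals, appear in the work of Magnus \cite{Magnus2} and of Ismail and Witte \cite{IW}. The closest precedent for our method is \cite[\S2]{BRS}. There Bracciali, Rampazzi and Silva Ribeiro treat positive scalar weights with Pearson coefficients of degree two. They compute a four-term structure relation by means of inner products, and evaluate it at $z=0$ to get difference equations. The general plan followed below, a structure relation and then a comparison of coefficients, belongs to these works.

For matrix weights on the real line, non-Abelian discrete Painlevé equations have been derived from Riemann--Hilbert problems, see for instance \cite{BFM}, and algebraically from ladder operators by Deaño, Eijsvoogel and Román \cite{DER}. For the two systems on the circle, the only earlier proof that we know is the one in \cite{CM}. It solves a $2N\times2N$ Riemann--Hilbert problem by means of Cauchy transforms and reduces it to a constant jump. It then expresses two orders of the expansion of the solution at infinity through the Verblunsky matrices, and finds the leading Laurent coefficient of the logarithmic derivative at the origin. Finally, it matches the two computations, once for each form of $W$.

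Our simplification comes from the choice of the polynomial to be expanded. Instead of the derivative of a Szegő polynomial $f$, we use a combination of $f'+fW$ and $f$, with scalar coefficients adjusted so that it satisfies one orthogonality relation \emph{more} than $f$ does. Its expansion then has only two terms, whose coefficients can be read off by inspection. No Cauchy transform, norm or inner product has to be computed, and both forms of $W$ are treated at once. The Riemann--Hilbert characterization of \cite{CM} is neither used nor reproved, and the proofs below quote no result from the literature.

The paper is arranged as follows. In \S\ref{S:szego} we define the polynomials and obtain their recursion relations. In \S\ref{S:dPII} we prove Theorem \ref{thm:main}, which contains the two systems of \cite{CM} as special cases. This completes the proof of the main result. In \S\ref{S:local} we add a discussion of the nonlocal terms, and show that in the non-Fuchsian case they can always be removed.

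\section{Matrix Szegő biorthogonal polynomials}\label{S:szego}

\subsection{Matrices of weights and Fourier gaps}

Throughout, $w:\T\to\C^{N\times N}$ is a function of class $C^1$ and $I$ is the identity matrix. Polynomials have coefficients in $\C^{N\times N}$, and $f_k$ is the coefficient of $z^k$ in $f$. For a $C^1$ function $g$ on $\T$ we write $g'=\dd g/\dd z$ and $\hat g(j)=\oint_\T g(\zeta)\zeta^{-j}\,\dd m(\zeta)$. Then
\begin{equation}\label{eq:fourier}
\widehat{zg}(j)=\hat g(j-1),\qquad \widehat{zg'}(j)=j\,\hat g(j),
\end{equation}
the second formula being integration by parts.

\begin{definition}
The matrix of weights $w$ is quasi-definite if the block Toeplitz matrices $\mathcal M_n=\big(\hat w(j-k)\big)_{k,j=0}^{n-1}$ are nonsingular for all $n\geq1$. A polynomial $f$ has the gap $[p,q]$ if
\[
\widehat{fw}(j)=0\qquad\text{for } p\leq j\leq q .
\]
We allow $q=p-1$, in which case the condition is empty.
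\end{definition}

We assume from now on that $w$ is quasi-definite. Gaps are preserved by sums and by multiplication on the left by constant matrices, and multiplication by $z$ shifts them by one. If $\deg f<n$, then
\begin{equation}\label{eq:toeplitz}
\big(\widehat{fw}(0),\dots,\widehat{fw}(n-1)\big)=(f_0,\dots,f_{n-1})\,\mathcal M_n .
\end{equation}
So there is exactly one such $f$ for each value of the left hand side.

\subsection{Szegő polynomials and recursion relations}

\begin{definition}[Szegő polynomials and Verblunsky matrices]\label{def:szego}
For $n\geq0$, let
\[
P_n=Iz^n+a_nz^{n-1}+\dots+\alpha_n,\qquad
\tilde P_n=\beta_nz^n+\tilde a_nz^{n-1}+\dots+I
\]
be the polynomials of this form that have the gaps $[0,n-1]$ and $[1,n]$, respectively. In particular, $\alpha_0=\beta_0=I$ and $a_0=\tilde a_0=0$. We call $\alpha_n$ and $\beta_n$ the Verblunsky matrices.
\end{definition}

Existence and uniqueness follow from \eqref{eq:toeplitz}, on writing $P_n=Iz^n+f$ or $\tilde P_n=I+zf$ with $\deg f<n$. The two gaps are the orthogonality relations of \cite[\S2.2]{CM}. In the notation used there,
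\[
\mathcal M_n=\mathcal M^R_{[n]},\qquad P_n=P^L_{1,n},\qquad \tilde P_n=\tilde P^R_{2,n},\qquad
\alpha_n=\alpha^L_{1,n},\qquad \beta_n=(\alpha^R_{2,n})^\dagger .
\]
The following lemma and proposition are classical.

\begin{lemma}\label{lem:expand}
Let $n\geq 0$.
\begin{enumerate}
\item[(i)] If $\deg f\leq n$ and $f$ has the gap $[0,n-1]$, then $f=f_nP_n$.
\item[(ii)] If $\deg f\leq n+1$ and $f$ has the gap $[1,n]$, then $f=f_{n+1}zP_n+f_0\tilde P_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the polynomial $f-f_nP_n$ has degree less than $n$ and the gap $[0,n-1]$, so it vanishes by \eqref{eq:toeplitz}. For (ii), apply (i) to $z^{-1}(f-f_0\tilde P_n)$.
\end{proof}

\begin{proposition}[Recursion relations]\label{pro:rec}
For $n\geq0$,
\begin{equation}\label{eq:a}
a_{n+1}=a_n+\alpha_{n+1}\beta_n,\qquad \tilde a_{n+1}=\beta_{n+1}a_n+\beta_n .
\end{equation}
In particular, $a_n=\sum_{m=1}^n\alpha_m\beta_{m-1}$.
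\end{proposition}

\begin{proof}
Lemma \ref{lem:expand}(ii) gives the Szegő recursions $P_{n+1}=zP_n+\alpha_{n+1}\tilde P_n$ and $\tilde P_{n+1}=\beta_{n+1}zP_n+\tilde P_n$. Compare the coefficients of $z^n$.
\end{proof}

\section{The matrix discrete Painlevé II system}\label{S:dPII}

\subsection{Pearson equations and their consequences}

Suppose that $w$ satisfies on $\T$ the Pearson equation
\begin{equation}\label{eq:pearson}
z(s+tz)\,w'=(A+Bz+Cz^2)\,w,\qquad s,t\in\C,\quad A,B,C\in\C^{N\times N}.
\end{equation}
The Fuchsian case will be $(s,t)=(1,0)$ and the non-Fuchsian case $(s,t)=(0,1)$.

\begin{lemma}[Lengthening a gap]\label{lem:gap}
If $f$ has the gap $[p,q]$, then the polynomial
\[
F=z(s+tz)f'-\big((q+1)s+(p-1)tz\big)f+f\,(A+Bz+Cz^2)
\]
has the gap $[p,q+1]$.
\end{lemma}

\begin{proof}
Put $g=fw$. By \eqref{eq:pearson}, $Fw=s\big(zg'-(q+1)g\big)+tz\big(zg'-(p-1)g\big)$. Hence, by \eqref{eq:fourier},
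\[
\widehat{Fw}(j)=s\,(j-q-1)\,\hat g(j)+t\,(j-p)\,\hat g(j-1).
\]
Since $\hat g$ vanishes on $[p,q]$, each term is zero for $p\leq j\leq q+1$.
\end{proof}

\begin{theorem}[Matrix discrete Painlevé II system]\label{thm:main}
Let $w$ be a quasi-definite solution of \eqref{eq:pearson}, and put
\[
K_n=B+ntI+a_{n-1}C-Ca_{n+1}.
\]
Then, for every $n\geq1$,
\begin{align}
C\alpha_{n+1}+K_n\alpha_n&=\alpha_{n-1}\big(A-(n-1)sI\big),\label{eq:main1}\\
\beta_{n-1}C+\beta_nK_n&=\big(A-(n+1)sI\big)\beta_{n+1}.\label{eq:main2}
\end{align}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:gap} to $f=P_{n-1}$, with $[p,q]=[0,n-2]$. We get a polynomial
\[
F=Cz^{n+1}+(B+ntI+a_{n-1}C)z^n+\dots+\alpha_{n-1}\big(A-(n-1)sI\big)
\]
with the gap $[0,n-1]$. Lemma \ref{lem:expand}(i), applied to $F-CP_{n+1}$, gives
\[
F=CP_{n+1}+K_nP_n .
\]
At $z=0$ this is \eqref{eq:main1}.

Now apply Lemma \ref{lem:gap} to $f=\tilde P_n$, with $[p,q]=[1,n]$. We get a polynomial
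\[
G=\beta_nCz^{n+2}+\big(\beta_n(B+ntI)+\tilde a_nC\big)z^{n+1}+\dots+\big(A-(n+1)sI\big)
\]
with the gap $[1,n+1]$. Lemma \ref{lem:expand}(ii) gives
\[
G=\beta_nC\,zP_{n+1}+\big(A-(n+1)sI\big)\tilde P_{n+1}.
\]
The coefficient of $z^{n+1}$ in this identity is \eqref{eq:main2}, because $\tilde a_n=\beta_na_{n-1}+\beta_{n-1}$.
\end{proof}

To display the equations as they are written in \cite{CM}, note that by \eqref{eq:a}
\begin{equation}\label{eq:split}
\begin{aligned}
Ca_{n+1}-a_{n-1}C&=C(\alpha_{n+1}\beta_n+\alpha_n\beta_{n-1})+[C,a_{n-1}]\\
&=(\alpha_n\beta_{n-1}+\alpha_{n+1}\beta_n)C+[C,a_{n+1}].
\end{aligned}
\end{equation}
We shall insert the first expression in \eqref{eq:main1} and the second in \eqref{eq:main2}.

\subsection{The Fuchsian case}

\begin{corollary}[{\cite[\S5.1]{CM}}]\label{cor:F}
If $w'=(W_{-1}z^{-1}+W_0+W_1z)w$, then for $n\geq1$
\begin{multline*}
W_0\alpha_n+W_1\alpha_{n+1}-\alpha_{n-1}\big(W_{-1}-(n-1)I\big)\\
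=W_1(\alpha_{n+1}\beta_n\alpha_n+\alpha_n\beta_{n-1}\alpha_n)
+\Big[W_1,\sum_{m=1}^{n-1}\alpha_m\beta_{m-1}\Big]\alpha_n,
\end{multline*}
\begin{multline*}
\beta_nW_0+\beta_{n-1}W_1-\big(W_{-1}-(n+1)I\big)\beta_{n+1}\\
=(\beta_n\alpha_n\beta_{n-1}+\beta_n\alpha_{n+1}\beta_n)W_1
+\beta_n\Big[W_1,\sum_{m=1}^{n+1}\alpha_m\beta_{m-1}\Big].
\end{multline*}
\end{corollary}

\begin{proof}
Take $(s,t)=(1,0)$ and $(A,B,C)=(W_{-1},W_0,W_1)$ in Theorem \ref{thm:main}, and use \eqref{eq:split}.
\end{proof}

\subsection{The non-Fuchsian case}

\begin{corollary}[{\cite[\S5.2]{CM}}]\label{cor:NF}
If $w'=(W_{-2}z^{-2}+W_{-1}z^{-1}+W_0)w$, then for $n\geq1$
\begin{multline*}
(W_{-1}+nI)\alpha_n+W_0\alpha_{n+1}-\alpha_{n-1}W_{-2}\\
=W_0(\alpha_{n+1}\beta_n\alpha_n+\alpha_n\beta_{n-1}\alpha_n)
+\Big[W_0,\sum_{m=1}^{n-1}\alpha_m\beta_{m-1}\Big]\alpha_n,
\end{multline*}
\begin{multline*}
\beta_n(W_{-1}+nI)+\beta_{n-1}W_0-W_{-2}\beta_{n+1}\\
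=(\beta_n\alpha_n\beta_{n-1}+\beta_n\alpha_{n+1}\beta_n)W_0
+\beta_n\Big[W_0,\sum_{m=1}^{n+1}\alpha_m\beta_{m-1}\Big].
\end{multline*}
\end{corollary}

\begin{proof}
Take $(s,t)=(0,1)$ and $(A,B,C)=(W_{-2},W_{-1},W_0)$ in Theorem \ref{thm:main}, and use \eqref{eq:split}.
\end{proof}

The two corollaries give the theorems of \cite{CM} in full. There $w$ is quasi-definite, analytic and invertible on $\C\setminus\{0\}$, and the Pearson system is monodromy free; in the Fuchsian case $W_{-1}$ is also diagonalizable with integer eigenvalues. Of these hypotheses we have used only that $w$ is quasi-definite and is a single-valued $C^1$ function on $\T$. No coefficient of $W$, and no Verblunsky matrix, has been assumed invertible. The case $st\neq0$ of Theorem \ref{thm:main} allows in addition a singularity of the Pearson equation at $z=-s/t$.

\section{Discussion on the systems. Locality}\label{S:local}

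\subsection{Local matrix discrete Painlevé II systems}

The nonlocal sums in Corollaries \ref{cor:F} and \ref{cor:NF} are the coefficients $a_{n\pm1}$. In \cite[\S5.3]{CM} they are eliminated under a commutativity hypothesis, and this also has a short proof in terms of gaps.

\begin{proposition}
In either corollary, let $C$ be the coefficient of the highest power of $z$ displayed in $W$, that is, $W_1$ or $W_0$. If $C$ commutes with the other two coefficients and with one value $w(z_0)$, then the commutator terms vanish.
\end{proposition}

\begin{proof}
The function $[C,w]$ solves the same linear differential system as $w$ and vanishes at $z_0$, so it is zero. Then $[C,P_n]w=[C,P_nw]$, so $[C,P_n]$ has the gap $[0,n-1]$. Its degree is less than $n$, so it vanishes by \eqref{eq:toeplitz}. In particular, $[C,a_n]=0$.
\end{proof}

In the non-Fuchsian case a local system holds without any such hypothesis. For $N=1$, recurrences of the following kind are known, see \cite{AvM,FW}. We have not found the matrix statement in the literature.

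\begin{theorem}[Local form of the non-Fuchsian system]\label{thm:local}
If $w'=(W_{-2}z^{-2}+W_{-1}z^{-1}+W_0)w$, then for $n\geq1$
\begin{align}
(W_0\alpha_{n+1}-\alpha_{n-1}W_{-2})(I-\beta_n\alpha_n)+n\alpha_n&=0,\label{eq:loc1}\\
(I-\beta_n\alpha_n)(\beta_{n-1}W_0-W_{-2}\beta_{n+1})+n\beta_n&=0.\label{eq:loc2}
\end{align}
\end{theorem}

\begin{proof}
Write $(A,B,C)=(W_{-2},W_{-1},W_0)$. For $n\geq0$, put $g=P_nw$ and
\[
E=z(zP_n'-nP_n)+P_n(A+Bz+Cz^2)=Cz^{n+2}+(B+a_nC)z^{n+1}+\dots+\alpha_nA .
\]
Then $Ew=z(zg'-ng)$, so $\widehat{Ew}(j)=(j-1-n)\hat g(j-1)$ and $E$ has the gap $[1,n+1]$. Lemma \ref{lem:expand}(ii) gives $E=CzP_{n+1}+\alpha_nA\tilde P_{n+1}$. The coefficient of $z^{n+1}$ reads
\begin{equation}\label{eq:integral}
B+a_nC-Ca_{n+1}=\alpha_nA\beta_{n+1}.
\end{equation}
For $n\geq1$, we combine \eqref{eq:a} with \eqref{eq:integral}, first at $n-1$ and then at $n$, and obtain
\[
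K_n=nI-(C\alpha_{n+1}-\alpha_{n-1}A)\beta_n,\qquad
K_n=nI-\alpha_n(\beta_{n-1}C-A\beta_{n+1}).
\]
The first expression turns \eqref{eq:main1} into \eqref{eq:loc1}, and the second turns \eqref{eq:main2} into \eqref{eq:loc2}.
\end{proof}

The residue $W_{-1}$ does not occur in \eqref{eq:loc1} and \eqref{eq:loc2}. It enters through the initial values, since \eqref{eq:integral} at $n=0$ is $W_{-1}=W_0\alpha_1+W_{-2}\beta_1$.

\subsection{The scalar case}

Let $N=1$ and $w=\exp\big(k(z+z^{-1})\big)$ with $k$ real. This weight is positive, hence quasi-definite. The symmetry $w(z^{-1})=w(z)$ gives $\tilde P_n(z)=z^nP_n(z^{-1})$, so $\beta_n=\alpha_n$. As $W_0=-W_{-2}=k$, both equations of Theorem \ref{thm:local} become
\[
k(\alpha_{n+1}+\alpha_{n-1})(1-\alpha_n^2)+n\alpha_n=0,
\]
which is the discrete Painlevé II equation of Periwal and Shevitz \cite{PS}.

\end{document}
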